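\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Constant mean curvature immersions of surfaces into hyperbolic 3-manifolds at and beyond the value $c=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $|c|<1$, a closed Riemann surface $X$ of genus $\g\geq2$ and a tangent vector $[\beta]$ to Teichm\"uller space at $X$ determine exactly one immersion of $X$ with constant mean curvature $c$ into a germ of hyperbolic 3-manifold. Tarantello and Trapani showed that such an immersion still exists at $|c|=1$ when $[\beta]$ is generic.

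We give a necessary and sufficient condition, in every genus, and find all solutions. There is exactly one when $[\beta]$ lies off the $(\g-1)$-secant variety of the bicanonical curve. On that variety there is none, except on an explicit subset where the solutions form a family of dimension one or three. We also determine the behaviour as $|c|\to1^-$ for every class. When blow-up occurs, the blow-up divisor is the unique divisor of least degree whose span contains $[\beta]$, and we find the rate and the limiting cone metric.

Finally, whenever a solution exists at $|c|=1$, solutions exist for $|c|$ slightly larger than $1$. Off the secant variety there are at least two of them.
\end{abstract}

\section{Introduction}

{\renewcommand{\thefootnote}{}\footnotetext{MSC: 53C42, 35J61, 53C07, 14H60, 32G15. Keywords: CMC 1-immersions, Donaldson functional, blow-up divisor, secant varieties, stable bundles.}}

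Let $X$ be a closed Riemann surface of genus $\g\geq2$, with hyperbolic metric $g_X$, holomorphic tangent bundle $E$ and canonical bundle $K=E^*$. Let $C_2(X)$ be its space of holomorphic quadratic differentials. A conformal immersion of $X$ with constant mean curvature $c$ into a germ of hyperbolic 3-manifold, briefly a (CMC) $c$-immersion, is determined by its induced metric $e^ug_X$ and its Hopf differential $\alpha\in C_2(X)$. Every solution $(u,\alpha)$ of the Gauss--Codazzi equations arises in this way, see \cite{GU,Taubes}.

Gon\c{c}alves and Uhlenbeck \cite{GU} label the immersion by the Dolbeault class $[\beta]\in\mathcal H^{0,1}(X,E)\simeq C_2(X)^*$ of the Beltrami differential $e^{-u}*_E^{-1}\alpha$. Let $\beta_0$ be the harmonic representative of $[\beta]$ and put $t=1-c^2$. With the normalizations of \cite{TT1}, the (CMC) $c$-immersions with datum $(X,[\beta])$ are the smooth solutions $(u,\eta)$, with $\eta$ a section of $E$, of
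\begin{equation}\label{system}
\begin{cases}
\Delta u+2-2te^u-8e^u\|\beta_0+\db\eta\|^2=0,\\
\db\big(e^u*_E(\beta_0+\db\eta)\big)=0.
\end{cases}
\end{equation}

\begin{thmx}[\cite{GU,HLT}]\label{thmA}
For $t>0$ the system \eqref{system} has exactly one solution $(u_t,\eta_t)$. It is the global minimum of the Donaldson functional $F_t$ in \eqref{Ft}.
\end{thmx}

If $[\beta]=0$ there is no solution with $t\leq0$, so we assume $[\beta]\neq0$ throughout. For an effective divisor $D$, let $Q(D)=\{\alpha\in C_2(X):\operatorname{div}\alpha\geq D\}$. We write
\[
[\beta]\perp D\quad\text{if}\quad\int_X\beta\wedge\alpha=0\ \text{ for all }\alpha\in Q(D),
\]
and we set
\begin{equation}\label{rank}
d=d([\beta])=\min\{\deg D:[\beta]\perp D\}\geq1.
\end{equation}
For $\nu\leq\g-1$, the projective classes $[\beta]_\PP$ with $d([\beta])\leq\nu$ form the $\nu$-secant variety $\wt\Sigma_\nu$ of the image of the Kodaira (bicanonical) map $\tau:X\to\PP(\mathcal H^{0,1}(X,E))$, see \cite{TT1}. The following existence results extend the first one, due to Tarantello \cite{Tar} in genus two.

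\begin{thmx}[Tarantello--Trapani]\label{thmB}
A (CMC) 1-immersion with datum $(X,[\beta])$ exists in each of these cases:
\begin{enumerate}
\item[(i)] $\g=2$ and $[\beta]_\PP$ is not the image under $\tau$ of a Weierstrass point \cite{TT1};
\item[(ii)] $\g=3$ and $[\beta]_\PP\notin\wt\Sigma_2$ \cite{TT1};
\item[(iii)] $\g\geq2$ and $[\beta]_\PP$ lies off a certain, possibly reducible, subvariety of codimension at least $\g-1$ \cite{TT2}.
\end{enumerate}
\end{thmx}

It was conjectured in \cite{TT1} that avoiding $\wt\Sigma_{\g-1}$ suffices in every genus. Our first result proves this and also settles what happens on $\wt\Sigma_{\g-1}$.

\begin{thm}\label{thm1}
Let $\g\geq2$ and $[\beta]\neq0$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[(S)] $[\beta]_\PP\notin\wt\Sigma_{\g-1}$. Then there is a unique (CMC) 1-immersion with datum $(X,[\beta])$.
\item[(P)] $[\beta]\perp D_1$ and $[\beta]\perp D_2$ for two effective divisors of degree $\g-1$ with disjoint supports. Then $D_1+D_2$ is canonical. The (CMC) 1-immersions with datum $(X,[\beta])$ form a smooth family, parametrized by $\R^3$ if $D_1$ and $D_2$ are linearly equivalent, and by $\R$ otherwise. Their areas are unbounded, and exactly one of them has least area.
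\item[(N)] $[\beta]_\PP\in\wt\Sigma_{\g-1}$ and there is no such pair of divisors. Then there is no (CMC) 1-immersion with datum $(X,[\beta])$.
\end{enumerate}
\end{thm}

By Riemann--Roch, each splitting $D_1+D_2$ of a canonical divisor as in (P) determines exactly one point $[\beta]_\PP$. So these points form a set of dimension at most $\g-1$, whereas $\dim\wt\Sigma_{\g-1}=2\g-3$. For $\g\geq3$, the general point of $\wt\Sigma_{\g-1}$ is therefore of type (N).

For $\g=2$, the class $\tau(q)$ is of type (N) if $q$ is a Weierstrass point, and of type (P) otherwise. The non-existence at Weierstrass points was announced in \cite{TT1}, with the proof deferred to later work.

\begin{remark}\label{correction}\rm
Case (P) corrects the literature. Uniqueness at $t=0$ is asserted in \cite[Theorem 8]{Tar} whenever a solution exists, and consequently in \cite[Theorem 1]{TT1}. It fails for every class of type (P). The Appendix checks this by a direct computation. We do not use those statements.
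\end{remark}

The proofs of Theorem \ref{thmB} analyse the blow-up of $(u_t,\eta_t)$ as $t\to0^+$. That analysis attaches a blow-up divisor $D$ to each sequence $t_k\to0^+$, and it was conjectured in \cite{TT1} that $[\beta]\perp D$. This was proved there when all multiplicities of $D$ are at most two. In \cite{TT2} it is proved in general, but with each multiplicity $n$ replaced by some integer between $1$ and $2n-1$.

Theorem \ref{thm3} below proves the conjecture and identifies $D$. Blow-up occurs exactly in case (N), and $D$ is the unique divisor attaining the minimum in \eqref{rank}. Theorem \ref{thm4} then decides when $F_0$ is bounded from below and when its infimum is attained. This answers two questions of \cite{Tar}.

We also pass beyond $|c|=1$, where existence was expected in \cite{Tar} for stable solutions. Denote the Teichm\"uller norm by
\[
\|[\beta]\|_T=\sup\Big\{\Big|\int_X\beta\wedge\alpha\Big|:\alpha\in C_2(X),\ \int_X\|\alpha\|\,dA=1\Big\}.
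\]

\begin{thm}\label{thm2}
\begin{enumerate}
\item[(i)] In cases (S) and (P), the family $(u_t,\eta_t)$ extends to a smooth family of solutions across $t=0$. So there is $c_*>1$ such that (CMC) $c$-immersions with datum $(X,[\beta])$ exist for all $|c|<c_*$.
\item[(ii)] In case (S), $c_*$ can be chosen so that there are at least two such immersions for every $c$ with $1<|c|<c_*$.
\item[(iii)] For any $[\beta]$, there is no such immersion if $c^2\geq1+4\|[\beta]\|_T^2$.
\end{enumerate}
\end{thm}

Thus the picture is complete for $|c|\leq1$. For $|c|>1$ it is not: we do not determine the exact range of existence, nor whether classes of type (N) always admit solutions.

We treat \eqref{system} as an equation for a Hermitian metric on a rank two extension with class $[\beta]$. Several ingredients are known.
That \eqref{system} is a case of Hitchin's equations is noted in \cite{HLT,TT1}, and Loftin and McIntosh \cite{LM} use the corresponding Higgs bundles for $c=0$. The link between subbundles of an extension and secant varieties is due to Lange and Narasimhan \cite{LN}.

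At $t=0$ the metric must be flat, so Theorem \ref{thm1} rests on the theorem of Narasimhan and Seshadri \cite{NS}. The closest earlier work is by Li, Song and Xu \cite{LSX}, who use that theorem in the same way to obtain spherical cone metrics from extensions. In our setting the spherical metric is the one induced by the Gauss map. Split bundles and the resulting non-uniqueness of spherical metrics are studied in \cite{FSX}, and the one-parameter families in (P) are deformations of L\'opez--Ros type \cite{LR}.

Wilkin \cite{Wilkin} describes limits of the $\mathbb C^*$-action on Higgs bundles through secant varieties. The rescaling in Section \ref{secN} is the usual one for computing such limits, see \cite{CW}. What we add is the application to \eqref{system}, the pointwise description of the degeneration, and the results for $|c|>1$.

\section{Preliminaries}

In a holomorphic coordinate $z$ we write $g_X=e^{2u_X}|dz|^2$ and $d^2z=\frac i2dz\wedge d\bar z$. Then $dA=e^{2u_X}d^2z$, $\Delta=4e^{-2u_X}\partial_z\partial_{\bar z}$ and $\Delta u_X=1$. For $\beta=b\,d\bar z\otimes\partial_z$ and $\alpha=h\,dz^2$ we have
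\[
\|\beta\|=|b|,\qquad\|\alpha\|=2|h|e^{-2u_X},\qquad*_E\beta=-\tfrac i2\bar b\,e^{2u_X}dz^2,
\]
and $\beta'\wedge*_E\beta=\langle\beta',\beta\rangle\,dA$.

\subsection{The extension bundle}

Fix a holomorphic line bundle $L$ with $L^2=K$, with the metric induced by $g_X$. Let $V=V_\beta$ be the smooth bundle $L^{-1}\oplus L$ with holomorphic structure
\[
\db_V(f_1,f_2)=(\db f_1+\beta_0f_2,\ \db f_2).
\]
It is an extension $0\to L^{-1}\to V\to L\to0$ with trivial determinant. The inclusion of $L^{-1}$ is a nowhere vanishing holomorphic section $\sigma$ of $V\otimes L$, and the projection onto $L$ is $v\mapsto\sigma\wedge v$.

Call a holomorphic line subbundle $M\subset V$ \emph{large} if $\deg M\geq0$. A large $M$ differs from $L^{-1}$, so the map $M\to L$ is not zero. Its zero divisor $D_M$ satisfies $M\simeq L(-D_M)$ and $\deg D_M=\g-1-\deg M$.

\begin{lemma}\label{cases}
The three cases of Theorem \ref{thm1} are characterized as follows.
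\begin{enumerate}
\item[(S)] $V$ has no large subbundle, that is, $V$ is stable.
\item[(P)] $V$ has at least two large subbundles. Then $d=\g-1$ and $V=M_1\oplus M_2$ with $M_i\simeq L(-D_i)$ of degree zero.
\item[(N)] $V$ has exactly one large subbundle $M$. Then, for $\deg D\leq\g-1$, we have $[\beta]\perp D$ if and only if $D\geq D_M$. In particular $D_M$ is the only divisor attaining the minimum in \eqref{rank}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_D$ be the canonical section of $\mathcal O(D)$. A holomorphic lift of $L(-D)\to L$ to $V$ is a pair $(f,s_D)$, where $f$ is a smooth section of $E(D)$ with $\db f=-s_D\beta_0$. By Serre duality such an $f$ exists if and only if $[\beta]\perp D$. Hence $[\beta]\perp D_M$ for every large $M$. Conversely, if $[\beta]\perp D$ and $\deg D\leq\g-1$, the lift spans a large subbundle $M$ with $D_M\leq D$. This gives (S), and it gives the last two assertions of (N) when there is only one large subbundle.

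If $M_1\neq M_2$ are large, the wedge product is a nonzero holomorphic map $M_1\otimes M_2\to\mathcal O$. So both degrees are zero and $V=M_1\oplus M_2$. In that case every large subbundle has degree zero, and $d=\g-1$. The divisors $D_{M_1},D_{M_2}$ are disjoint because $V\to L$ is onto. Their sum is canonical because $M_1\otimes M_2$ is trivial.

Finally, let $D_1,D_2$ be as in Theorem \ref{thm1}(P), and take large subbundles with $D_{M_i}\leq D_i$. If $M_1=M_2$, then $D_{M_1}=0$ and $[\beta]=0$, which is excluded. So $M_1\neq M_2$, and $D_{M_i}=D_i$ by degree.
\end{proof}

\subsection{Hermitian metrics}

Let $W$ be a holomorphic rank two bundle with a fixed trivialization of $\det W$. All metrics and gauge transformations on $W$ will have determinant one.

A holomorphic section $\sigma=s\,dz^{1/2}$ of $W\otimes L$ defines a nilpotent Higgs field $\phi\,dz$ by $\phi(v)=(s\wedge v)s$. For a metric $H$ with Chern connection $\nabla$, put $R=[\nabla_z,\nabla_{\bar z}]$. Given $\kappa\in\R$, we consider the equation
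\begin{equation}\label{hitchin}
R+\kappa[\phi,\phi^*]=0.
\end{equation}

\begin{thmx}[\cite{NS,Hitchin}]\label{thmC}
\begin{enumerate}
\item[(i)] $W$ has a flat Hermitian metric if and only if it is stable or a direct sum of two line bundles of degree zero.
\item[(ii)] If $\kappa>0$, $\sigma\not\equiv0$, and the line subbundle spanned by $\sigma$ has negative degree, then \eqref{hitchin} has a unique solution $H$.
\end{enumerate}
\end{thmx}

Part (ii) is Hitchin's theorem, since the line spanned by $\sigma$ is the only $\phi$-invariant line subbundle.

On $V$, metrics $H$ correspond bijectively to smooth pairs $(u,\eta)$ through the formula
\begin{equation}\label{metric}
|(f_1,f_2)|_H^2=e^{w/2}|f_1-\eta f_2|^2+e^{-w/2}|f_2|^2,\qquad w=u+2u_X,
\end{equation}
written in the frame $(dz^{-1/2},dz^{1/2})$.

\begin{lemma}\label{dictionary}
The pair $(u,\eta)$ solves \eqref{system} if and only if $H$ solves \eqref{hitchin} on $(V,\sigma)$ with $\kappa=t/4$. Moreover, for $\alpha=e^u*_E(\beta_0+\db\eta)$,
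\begin{equation}\label{ualpha}
e^u=|\sigma|_H^4,\qquad\alpha=\tfrac i2\,(s\wedge\nabla_zs)\,dz^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta_0+\db\eta=b\,d\bar z\otimes\partial_z$ and $a=e^w\bar b$, so that $\alpha=-\frac i2a\,dz^2$. In the orthogonal frame $e_1=(1,0)=s$, $e_2=(\eta,1)$ we have $H=\diag(e^{w/2},e^{-w/2})$ and
\[
\nabla_{\bar z}=\partial_{\bar z}+\begin{pmatrix}0&b\\0&0\end{pmatrix},\qquad
\nabla_z=\partial_z+\begin{pmatrix}w_z/2&0\\-a&-w_z/2\end{pmatrix}.
\]
This gives \eqref{ualpha}. It also gives
\begin{equation}\label{curv}
R=\begin{pmatrix}r&e^{-w}\,\overline{a_{\bar z}}\\a_{\bar z}&-r\end{pmatrix},\qquad r=e^w|b|^2-\tfrac12w_{z\bar z},
\end{equation}
while $[\phi,\phi^*]=e^w\diag(1,-1)$. So \eqref{hitchin} reads $a_{\bar z}=0$ and $4w_{z\bar z}=e^w(8|b|^2+8\kappa)$. Since $4w_{z\bar z}=e^{2u_X}(\Delta u+2)$, this is \eqref{system}.
\end{proof}

For a flat metric $H_0$, let $\kk$ be the space of parallel, trace-free, Hermitian endomorphisms.

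\begin{lemma}\label{flat}
Let $H_0$ be a flat metric on $V$. The flat metrics on $V$ are exactly the metrics $H_0(e^k\cdot,e^k\cdot)$ with $k\in\kk$. The area $\int_X|\sigma|^4_H\,dA$ is a proper function of $k$, and exactly one flat metric minimizes it.
\end{lemma}

\begin{proof}
In a local $H_0$-parallel unitary frame, another flat metric has the form $H=f^*f$ with $f$ a holomorphic matrix. The function $\tr(H_0^{-1}H)=\sum|f_{ij}|^2$ is globally defined and subharmonic, hence constant. So $f$ is constant and $H_0^{-1}H$ is parallel. The converse is clear.

Let $k\in\kk$ have eigenvalues $\pm1$, and split $\sigma=\sigma_++\sigma_-$ accordingly. The eigenbundles have degree zero, so neither is $L^{-1}$. Hence $\sigma_\pm\not\equiv0$. The area at $\theta k$ equals
\[
\int_X\big(e^{2\theta}|\sigma_+|^2+e^{-2\theta}|\sigma_-|^2\big)^2dA.
\]
This is strictly convex in $\theta$ and tends to $+\infty$ as $\theta\to+\infty$, uniformly on the compact set of such $k$. So a minimum exists. It is unique because $H_0$ was an arbitrary flat metric.
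\end{proof}

\section{The Donaldson functional and the statement of the asymptotic results}

The Donaldson functional is
\begin{equation}\label{Ft}
F_t(u,\eta)=\int_X\Big(\frac{|\nabla u|^2}4-u+te^u+4e^u\|\beta_0+\db\eta\|^2\Big)dA.
\end{equation}
Its domain $\Lambda$ consists of the pairs in $H^1(X)\times W^{1,2}(X,E)$ for which it is finite.

It is convenient to eliminate $\eta$. By the Moser--Trudinger inequality, the maps $u\mapsto e^{\pm u}$ from $H^1(X)$ to $L^p(X)$, $p<\infty$, are smooth and send weakly convergent sequences to convergent ones. The Hermitian form $\int_Xe^{-u}\langle\cdot,\cdot\rangle\,dA$ on $C_2(X)$ is positive definite. So there is a unique $\alpha_u\in C_2(X)$ such that $\beta_u=e^{-u}*_E^{-1}\alpha_u$ defines the same linear form on $C_2(X)$ as $\beta_0$. Set
\[
P_\beta(u)=\int_Xe^u\|\beta_u\|^2dA=\int_X\beta_0\wedge\alpha_u,
\]
\[
J_t(u)=J^\beta_t(u)=\int_X\Big(\frac{|\nabla u|^2}4-u+te^u\Big)dA+4P_\beta(u).
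\]
Note that $P_\beta(u+C)=e^CP_\beta(u)$ for constants $C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Pmin}
P_\beta(u)\leq\int_Xe^u\|\beta'\|^2dA
\end{equation}
for every integrable $\beta'$ defining the same linear form as $\beta_0$. Hence $J_t(u)\leq F_t(u,\eta)$ on $\Lambda$. If $u$ is smooth, then $\beta_u=\beta_0+\db\eta$ for a unique smooth $\eta$, and equality holds for that $\eta$. By density, $\inf_{H^1}J_t=\inf_\Lambda F_t$.

The functional $J_t$ is smooth on $H^1(X)$. Differentiating the inverse of the Hermitian form above, we get
\begin{equation}\label{dJ}
J_t'(u)v=\int_X\Big(\frac12\nabla u\cdot\nabla v+\big(te^u+4e^u\|\beta_u\|^2-1\big)v\Big)dA.
\end{equation}
Since $e^u\|\beta_u\|^2=e^{-u}\|\alpha_u\|^2$, critical points of $J_t$ are smooth. They correspond bijectively to the solutions of \eqref{system}. Taking $v=1$ shows that every solution satisfies
\begin{equation}\label{GB}
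4P_\beta(u)+t\int_Xe^u\,dA=4\pi(\g-1).
\end{equation}

For $t>0$ we follow \cite{Tar,TT1} and put
\[
\alpha_t=e^{u_t}*_E(\beta_0+\db\eta_t),\qquad\xi_t=-u_t+\log\|\alpha_t\|_{L^2}^2.
\]
The blow-up points are those near which $\xi_t$ is unbounded above as $t\to0^+$. The multiplicity of such a point in the blow-up divisor is $1/8\pi$ times the mass that $8\|\alpha_t\|^2e^{-u_t}dA$ concentrates there.

\begin{thm}\label{thm3}
In cases (S) and (P), as $t\to0^+$, the pair $(u_t,\eta_t)$ converges in $C^\infty$ to the solution of least area at $t=0$.

In case (N), let $D=\sum n_x\,x$ be the unique divisor of degree $d$ with $[\beta]\perp D$. Put
\[
\ve=t^{1/2}\ \text{ if }d\leq\g-2,\qquad\ve=t^{1/4}\ \text{ if }d=\g-1.
\]
Then the following hold as $t\to0^+$.
\begin{enumerate}
\item[(a)] The tensors $\ve^2e^{u_t}g_X$ converge in $C^\infty(X)$, with error $O(\ve)$, to a conformal metric $g_D$ with cone angle $2\pi(2n_x+1)$ at each $x\in\supp D$. Away from these points, $g_D$ has curvature $-1$ if $d\leq\g-2$, and is flat if $d=\g-1$.
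\item[(b)] $\alpha_t$ converges to some $\alpha_0\in C_2(X)\setminus\{0\}$, which vanishes to order exactly $n_x-1$ at each $x\in\supp D$.
\item[(c)] Uniformly on $X$,
\[
\xi_t=\log\frac{\ve^2}{\big(\ve^2+\prod_x\dist(\cdot,x)^{2n_x}\big)^2}+O(1).
\]
\item[(d)] $8\|\alpha_t\|^2e^{-u_t}dA\rightharpoonup8\pi\sum n_x\delta_x$ as measures.
\end{enumerate}
In particular, the blow-up divisor is $D$ along every sequence $t_k\to0^+$.
\end{thm}

By (c), the alternative of ``blow-up without concentration'' left open in \cite{Tar,TT1,TT2} never occurs.

Every effective divisor $D$ with $1\leq\deg D\leq\g-2$ is a blow-up divisor. Indeed, by Riemann--Roch we can choose $[\beta]\perp D$ which is not orthogonal to any $D'<D$, and then Lemma \ref{cases} applies. So, contrary to an expectation expressed in \cite{Tar,TT1}, blow-up may involve several points and higher multiplicities.

\begin{thm}\label{thm4}
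Let $d^*=\min\{d,\g-1\}$. As $t\to0^+$,
\[
4P_\beta(u_t)\to4\pi d^*,\qquad\min_\Lambda F_t=4\pi(\g-1-d^*)\log t+O(1).
\]
The functional $F_0$ is bounded from below if and only if $d\geq\g-1$. Its infimum is attained exactly in cases (S) and (P), and then every solution at $t=0$ attains it.
\end{thm}

The limit of $4P_\beta(u_t)$ is the quantity called $\rho([\beta])$ in \cite{Tar,TT1}.

\section{Asymptotics}

\subsection{A perturbation lemma}

Fix a metric $H_0$ on a smooth bundle $W$ as above. A gauge transformation $G$ acts on pairs by $G\cdot(\db,\sigma)=(G\db G^{-1},G\sigma)$, and it sends $\phi$ to $G\phi G^{-1}$. Let $\mu(G)$ be the trace-free Hermitian endomorphism
\[
\mu(G)=e^{-2u_X}\big(R+\kappa[\phi,\phi^*]\big),
\]
computed for the pair $G\cdot(\db,\sigma)$ and the metric $H_0$. Then $H_0(G\cdot,G\cdot)$ solves \eqref{hitchin} for $(\db,\sigma)$ if and only if $\mu(G)=0$.

For trace-free Hermitian $v$, the derivative of $\mu(e^{\theta v})$ at $\theta=0$ is
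\[
\mathcal Lv=e^{-2u_X}\Big(-\nabla_z\nabla_{\bar z}v-\nabla_{\bar z}\nabla_zv+\kappa\big[[v,\phi],\phi^*\big]+\kappa\big[\phi,[\phi^*,v]\big]\Big).
\]
This operator is elliptic and self-adjoint. Since $|\nabla_zv|=|\nabla_{\bar z}v|$,
\begin{equation}\label{quad}
\int_X\tr(v\,\mathcal Lv)\,dA=2\int_X\big(|\nabla_{\bar z}v|^2+\kappa|[v,\phi]|^2\big)\,d^2z.
\end{equation}
We shall use the following elementary fact:
\begin{equation}\label{nilp}
\text{if }v\neq0\text{ is parallel and }\sigma\not\equiv0,\text{ then }[v,\phi]\not\equiv0.
\end{equation}
Indeed, such a $v$ has distinct eigenvalues at every point, so it commutes with no nonzero nilpotent matrix.

\begin{lemma}\label{IFT}
Let $\db_\ve=\db_0+\ve B\,d\bar z$, and let $\sigma_\ve$ and $\kappa_\ve$ depend polynomially on $\ve\in\R$. Suppose that $\sigma_0\not\equiv0$ and that $H_0$ solves \eqref{hitchin} at $\ve=0$. Assume one of the following conditions.
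\begin{enumerate}
\item[(i)] $\kappa_0>0$.
\item[(ii)] $\kappa_\ve=\ve^p/4$, where either $p=1$ and $B=0$, or $p=2$ and $\nabla_zB=0$. Moreover,
\begin{equation}\label{balance}
\int_X\tr\Big(k\big([B,B^*]+\tfrac14[\phi_0,\phi_0^*]\big)\Big)d^2z=0\quad\text{for all }k\in\kk.
\end{equation}
\end{enumerate}
Then $H_0$ extends to a smooth family $H_\ve$ of solutions of \eqref{hitchin} for $(\db_\ve,\sigma_\ve,\kappa_\ve)$, with $|\ve|$ small.
\end{lemma}

\begin{proof}
Write $\mu_\ve$ for the map $\mu$ at parameter $\ve$, and $\mathcal L$ for the linearization at $\ve=0$. In case (i), $\mathcal L:C^{2,1/2}\to C^{0,1/2}$ is invertible by \eqref{quad} and \eqref{nilp}. The implicit function theorem then applies to $\mu_\ve(e^v)=0$.

In case (ii), $H_0$ is flat and $\ker\mathcal L=\kk$. For $k\in\kk$, the transformation $e^k$ fixes $\db_0$, and $B_k=e^kBe^{-k}$ satisfies $\nabla_zB_k=0$. So the curvature of $\db_0+\ve B_k\,d\bar z$ is $\ve^2[B_k,B_k^*]$. With $\psi_k=e^k\phi_0e^{-k}$ we obtain
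\[
\mu_\ve(e^k)=\ve^pm(k)+O(\ve^{p+1}),\qquad m(k)=e^{-2u_X}\big([B_k,B_k^*]+\tfrac14[\psi_k,\psi_k^*]\big).
\]
Let $v$ range over the $C^{2,1/2}$ trace-free Hermitian endomorphisms that are $L^2$-orthogonal to $\kk$. By Taylor's formula, the map
\[
\mathcal N(\ve,k,v)=\ve^{-p}\mu_\ve\big(e^{\ve^pv}e^k\big)
\]
extends smoothly to $\ve=0$, with $\mathcal N(0,k,v)=\mathcal Lv+m(k)$. By \eqref{balance} there is $v_0$ with $\mathcal N(0,0,v_0)=0$.

The derivative in $(k,v)$ at this point is $(k,v)\mapsto\mathcal Lv+m'(0)k$. Here $\mathcal L$ is an isomorphism between the orthogonal complements of $\kk$. For $0\neq k\in\kk$, \eqref{nilp} gives
\[
\int_X\tr\big(k\,m'(0)k\big)dA=\int_X\big(2|[k,B]|^2+\tfrac12|[k,\phi_0]|^2\big)d^2z>0.
\]
So the derivative is invertible, and the implicit function theorem gives solutions $G_\ve=e^{\ve^pv(\ve)}e^{k(\ve)}$ with $G_0=1$.

In both cases, elliptic regularity shows that the family is smooth jointly in $\ve$ and the point of $X$.
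\end{proof}

\subsection{The cases (S) and (P)}\label{secSP}

By Lemma \ref{cases} and Theorem \ref{thmC}(i), $V$ has a flat metric. Let $H_0$ be the one of least area, given by Lemma \ref{flat}. Since $|\sigma|^4dA=|\phi|^2d^2z$, for $k\in\kk$ we have
\[
0=\frac d{d\theta}\Big|_{\theta=0}\int_X|e^{\theta k}\phi e^{-\theta k}|^2d^2z=2\int_X\tr\big(k[\phi,\phi^*]\big)d^2z.
\]
This is \eqref{balance} with $B=0$. Apply Lemma \ref{IFT}(ii) with $p=1$, $\ve=t$ and $\sigma_\ve=\sigma$. By Lemma \ref{dictionary}, we get a smooth family of solutions of \eqref{system} for $|t|$ small. For $t>0$ it coincides with $(u_t,\eta_t)$, by Theorem \ref{thmA}. This proves the first assertion of Theorem \ref{thm3}, and also Theorem \ref{thm2}(i).

\subsection{The case (N)}\label{secN}

Let $M$ be the large subbundle, so that $D=D_M$ and $\deg M=\g-1-d$. Choose a smooth splitting $V=M\oplus M^{-1}$ compatible with the determinant. Then
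\[
\db_V=\db_0+B\,d\bar z,\qquad B=\begin{pmatrix}0&\gamma\\0&0\end{pmatrix},\qquad\sigma=(\sigma_1,\sigma_2),
\]
where $\db_0$ is the direct sum holomorphic structure. The section $\sigma_2$ of $M^{-1}\otimes L$ is holomorphic with divisor $D$. The section $\sigma_1$ is smooth, and it does not vanish on $\supp D$ because $\sigma$ has no zeros. We write $s_1,s_2$ for their components in local holomorphic frames.

For $\ve>0$, the gauge transformation $\diag(\ve^{1/2},\ve^{-1/2})$ sends $(\db_V,\sigma)$ to $(\db_\ve,\ve^{-1/2}\sigma_\ve)$, where
\[
\db_\ve=\db_0+\ve B\,d\bar z,\qquad\sigma_\ve=(\ve\sigma_1,\sigma_2).
\]
So \eqref{system} is equivalent to \eqref{hitchin} for $(\db_\ve,\sigma_\ve)$ with $\kappa_\ve=t/(4\ve^2)$. For a diagonal metric $H_0=\diag(h,h^{-1})$ we have
\begin{equation}\label{diagonal}
\begin{gathered}
[\phi_0,\phi_0^*]=-|s_2|^4h^{-2}\diag(1,-1),\\
[B,B^*]=|\gamma|^2h^2\diag(1,-1).
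\end{gathered}
\end{equation}
We now check the hypotheses of Lemma \ref{IFT}, with such an $H_0$.

\medskip\noindent\emph{The case $d\leq\g-2$.} Here $t=\ve^2$ and $\kappa_\ve=1/4$. The section $\sigma_0$ spans $M^{-1}$, which has negative degree. So Theorem \ref{thmC}(ii) gives a unique solution $H_0$ at $\ve=0$. The automorphism $\diag(i,-i)$ changes $\phi_0$ only by a sign, so it preserves $H_0$. Hence $H_0$ is diagonal, and Lemma \ref{IFT}(i) applies.

\medskip\noindent\emph{The case $d=\g-1$.} Here $t=\ve^4$ and $\kappa_\ve=\ve^2/4$. Let $h$ be a flat metric on $M$. Changing the splitting changes $\gamma\,d\bar z$ by an arbitrary $\db$-exact form, so we may take it harmonic. This means $\nabla_zB=0$. Moreover $\gamma\not\equiv0$, since otherwise $M^{-1}$ would be a second large subbundle. We can therefore multiply $h$ by a constant so that
\[
4\int_X|\gamma|^2h^2\,d^2z=\int_X|s_2|^4h^{-2}\,d^2z.
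\]
For $k\in\kk$, the function $\tr(k\diag(1,-1))$ is constant, because both factors are parallel. So \eqref{diagonal} gives \eqref{balance}, and Lemma \ref{IFT}(ii) applies with $p=2$.

\medskip
In both cases we have a family $H_\ve$ which is smooth up to $\ve=0$, with $H_0$ diagonal. Let $\nabla^\ve$ be the Chern connection of $(\db_\ve,H_\ve)$, and put $s^\ve=(\ve s_1,s_2)$. By Theorem \ref{thmA} and \eqref{ualpha}, for small $t>0$,
\begin{equation}\label{key}
\ve^2e^{u_t}=|\sigma_\ve|^4_{H_\ve},\qquad\alpha_t=\frac i{2\ve}\,\big(s^\ve\wedge\nabla_z^\ve s^\ve\big)\,dz^2.
\end{equation}
The remaining assertions of Theorem \ref{thm3} follow from these two formulas.

\begin{proof}[Proof of (a)]
By \eqref{key} the limit is $g_D=|\sigma_2|^4_{H_0}g_X=|s_2|^4h^{-2}|dz|^2$, with error $O(\ve)$. It has the stated cone angles. At $\ve=0$, equation \eqref{hitchin} reads
\[
(\log h)_{z\bar z}+\kappa_0|s_2|^4h^{-2}=0.
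\]
This says that $g_D$ has curvature $-4\kappa_0$ away from $\supp D$.
\end{proof}

\begin{proof}[Proof of (b)]
Write $\nabla_z^\ve=\partial_z+A$, where $A$ is smooth in $\ve$ and diagonal at $\ve=0$. Then
\[
s^\ve\wedge\nabla_z^\ve s^\ve=\ve\big(s_1s_2'-s_2\partial_zs_1+(A_{22}-A_{11})s_1s_2\big)+\ve^2A_{21}s_1^2-A_{12}s_2^2,
\]
and $A_{12}/\ve$ is smooth up to $\ve=0$. So $\alpha_t$ converges to some $\alpha_0\in C_2(X)$, and locally
\[
\alpha_0=\tfrac i2\big(s_1s_2'+O(|s_2|)\big)dz^2.
\]
At $x\in\supp D$ we have $s_1\neq0$, while $s_2$ vanishes to order $n_x$. So $\alpha_0$ vanishes there to order exactly $n_x-1$. As $D\neq0$, this also shows that $\alpha_0\neq0$.
\end{proof}

\begin{proof}[Proof of (c)]
The metrics $H_\ve$ are uniformly equivalent to $H_0$, and $\sigma$ has no zeros. Hence, up to factors bounded above and below,
\begin{equation}\label{comparable}
|\sigma_\ve|_{H_\ve}^2\asymp\ve^2|\sigma_1|^2+|\sigma_2|^2\asymp\ve^2+\prod_x\dist(\cdot,x)^{2n_x}.
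\end{equation}
By (b), $\xi_t=-u_t+O(1)$. Now use \eqref{key}.
\end{proof}

\begin{proof}[Proof of (d)]
The density in question is $\Delta u_t+2-2te^{u_t}$, and its total mass is bounded. By \eqref{key}, \eqref{comparable} and dominated convergence,
\[
u_t+2\log\ve\to2\log|\sigma_2|^2_{H_0}\quad\text{in }L^1(X).
\]
Also $te^{u_t}$ converges uniformly. So the measures converge to $8\pi\sum n_x\delta_x+f\,dA$ with $f$ bounded. By (b) and (c), the density tends to zero locally uniformly away from $\supp D$. Hence $f=0$.
\end{proof}

\begin{remark}\rm
Formula \eqref{key} also gives the profile at a point $x$ of multiplicity $n$. In a coordinate centred at $x$, the function $y\mapsto\ve^{-2}e^{u_t(\ve^{1/n}y)}$ converges locally uniformly to $(C_1+C_2|y|^{2n})^2$, with $C_1,C_2>0$. This is the conformal factor of an Enneper surface whose Gauss map has degree $n$.
\end{remark}

\section{The proofs of Theorems \ref{thm1}, \ref{thm4} and \ref{thm2}}

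\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{dictionary}, the solutions at $t=0$ are the flat metrics on $V$. By Lemma \ref{cases} and Theorem \ref{thmC}(i), they exist exactly in cases (S) and (P). By Lemma \ref{flat}, they are then parametrized by $\kk$.

In case (S) we have $\kk=0$, since the eigenbundles of a nonzero element would be large. In case (P), the holonomy is $\chi\oplus\chi^{-1}$, where $\chi$ is the unitary character of $M_1$. So $\dim\kk=3$ if $\chi=\chi^{-1}$, and $\dim\kk=1$ otherwise. The first alternative means $M_1\simeq M_2$, that is, $D_1$ and $D_2$ are linearly equivalent. The assertions on area are in Lemma \ref{flat}, and the proof of Lemma \ref{cases} shows that $D_1+D_2$ is canonical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Section 4, the minimum $m_t=F_t(u_t,\eta_t)$ is smooth for small $t>0$. Since $(u_t,\eta_t)$ is a critical point, $\frac d{dt}m_t=\int_Xe^{u_t}dA$.

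This integral is bounded in cases (S) and (P). In case (N) with $d=\g-1$ it is $O(t^{-1/2})$. If $d\leq\g-2$, the hyperbolic metric $g_D$ has area $4\pi(\g-1-d)$ by Gauss--Bonnet. So in all cases
\[
\int_Xe^{u_t}dA=\frac{4\pi(\g-1-d^*)}t+O(t^{-1/2}).
\]
Integration in $t$ gives the expansion of $m_t$, and \eqref{GB} gives the limit of $4P_\beta(u_t)$.

We have $F_0\leq F_t$, and $F_t\to F_0$ pointwise on $\Lambda$. Hence $\inf F_0=\lim_{t\to0^+}m_t$, which is finite exactly when $d\geq\g-1$.

If $(u,\eta)$ minimizes $F_0$, then $u$ minimizes $J_0$ and yields a solution. This excludes case (N). In cases (S) and (P), the limit of $(u_t,\eta_t)$ is a minimizer. The solutions form a connected smooth family of critical points, so $F_0$ takes the same value on all of them.
\end{proof}

Part (i) of Theorem \ref{thm2} was proved in Section \ref{secSP}. For (iii), observe that
\[
P_\beta(u)\leq\|[\beta]\|_T\int_X\|\alpha_u\|\,dA\leq\|[\beta]\|_T\Big(\int_Xe^udA\Big)^{1/2}P_\beta(u)^{1/2}.
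\]
So \eqref{GB} gives $(4\|[\beta]\|_T^2+t)\int_Xe^udA\geq4\pi(\g-1)>0$, and (iii) follows.

For (ii) we use the mountain pass theorem, as Huang and Lucia \cite{HL} did for minimal immersions with prescribed Hopf differential. The main point is compactness. We first need a coercivity estimate which is locally uniform in the class. It is a version of the convexity estimate of Donaldson and Simpson \cite{Don,Simpson}.

\begin{lemma}\label{coercive}
In case (S) there are constants $\delta,C>0$ such that
\[
\int_Xu\,dA\leq C\big(J_0^{\beta'}(u)+C\big)
\]
for all $u\in H^1(X)$ and all classes with $\|[\beta']-[\beta]\|_T\leq\delta$.
\end{lemma}

\begin{proof}
At the flat metric of $V_\beta$ we have $\kk=0$, so $\mathcal L$ is invertible. By the implicit function theorem, $V_{\beta'}$ has a flat metric $H_0$ depending continuously, in $C^2$, on $[\beta']$ near $[\beta]$. For $\delta$ small, the Poincar\'e inequality
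\[
\int_X|v|^2dA\leq C\int_X|\nabla v|^2dA
\]
then holds for trace-free $H_0$-Hermitian $v$, with a uniform constant. From now on we work on $V_{\beta'}$.

Regard $F_0$ as a function of the metric \eqref{metric}. In the frame $(e_1,e_2)$, a variation $(\dot u,\dot\eta)$ gives
\[
H^{-1}\dot H=\begin{pmatrix}\dot u/2&-\dot\eta\\-e^w\overline{\dot\eta}&-\dot u/2\end{pmatrix}.
\]
An integration by parts and \eqref{curv} yield
\[
\dot F_0=4\int_X\big(r\dot u-2\operatorname{Re}(a_{\bar z}\dot\eta)\big)d^2z=4\int_X\tr(H^{-1}\dot HR)\,d^2z.
\]

By density we may take $u$ smooth. Choose $\eta$ with $F_0(u,\eta)=J_0^{\beta'}(u)$, and write the corresponding metric as $H_0(e^v\cdot,e^v\cdot)$ with $v$ trace-free Hermitian. Let $f(\theta)$ be the value of $F_0$ at $H_0(e^{\theta v}\cdot,e^{\theta v}\cdot)$. With $\kappa=0$, the formula above reads
\[
f'(\theta)=8\int_X\tr\big(v\,\mu(e^{\theta v})\big)dA.
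\]
So $f'(0)=0$. Applying \eqref{quad} to the holomorphic structure $e^{\theta v}\db e^{-\theta v}$, we get
\[
f''(\theta)=16\int_X\big|e^{\theta v}(\nabla_{\bar z}v)e^{-\theta v}\big|^2d^2z\geq16\int_Xe^{-4\theta|v|}|\nabla_{\bar z}v|^2d^2z.
\]
Set $\hat v=(1+|v|^2)^{-1/4}v$, so that $|v|\leq1+|\hat v|^2$. Integrating the last inequality twice, we find
\[
\int_X|\hat v|^2dA\leq C\int_X|\nabla\hat v|^2dA\leq C\int_X\frac{|\nabla v|^2}{1+|v|}\,dA\leq C\big(f(1)-f(0)\big).
\]
Finally, $f(0)$ is uniformly bounded, and $u\leq C+4|v|$ by \eqref{ualpha}.
\end{proof}

\begin{lemma}\label{PS}
In case (S), the functional $J_t$ satisfies the Palais--Smale condition for $-\delta^2/9\leq t<0$.
\end{lemma}

\begin{proof}
Let $J_t(u_n)$ be bounded and $J_t'(u_n)\to0$ in $H^{-1}$. Put $\ell_n=\int_Xu_n\,dA$, $\alpha_n=\alpha_{u_n}$ and $\beta_n=\beta_{u_n}$. Constants may depend on $t$. Testing with $v=1$ shows that \eqref{GB} holds up to $o(1)$. Therefore
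\begin{equation}\label{level}
\tfrac14\|\nabla u_n\|_{L^2}^2-\ell_n=O(1).
\end{equation}
If $\ell_n$ is bounded along a subsequence, so is $u_n$ in $H^1$. The nonlinear terms in \eqref{dJ} are compact, so a further subsequence converges. It remains to exclude $\ell_n\to+\infty$.

Suppose that $\ell_n\to+\infty$. By \eqref{level} and the Moser--Trudinger inequality, $\int_Xe^{u_n}dA\leq e^{C\ell_n}$, and so $P_\beta(u_n)\leq e^{C\ell_n}$. By Cauchy--Schwarz and the equivalence of norms on $C_2(X)$, we get $\sup_X\|\alpha_n\|\leq e^{C\ell_n}$.

Let $f_n=\frac12\log(1+\|\alpha_n\|^2)$. Since $\Delta\log\|\alpha_n\|^2=-4$ away from the zeros of $\alpha_n$, we have $\Delta f_n\geq-2$. Also $0\leq f_n\leq C\ell_n$, so
\[
\|\nabla f_n\|_{L^2}^2\leq2\int_Xf_n\,dA\leq C\ell_n.
\]
Hence the test function
\[
v_n=\big(f_n-u_n-\tfrac12\log|t|\big)_+
\]
satisfies $\|v_n\|_{H^1}\leq C\ell_n$.

Where $v_n>0$ and $\|\alpha_n\|\geq1$, we have $|t|e^{u_n}\leq2e^{-u_n}\|\alpha_n\|^2=2e^{u_n}\|\beta_n\|^2$. Where $\|\alpha_n\|<1$, we have $e^{u_n}v_n\leq e^{u_n}(C-u_n)_+\leq C$. So at every point
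\[
\big(te^{u_n}+4e^{u_n}\|\beta_n\|^2\big)v_n\geq2e^{u_n}\|\beta_n\|^2v_n-C.
\]
Inserting $v_n$ in \eqref{dJ}, we obtain $\int_Xe^{u_n}\|\beta_n\|^2v_n\,dA\leq C\ell_n^2$.

Let $\beta_n'$ equal $\beta_n$ where $\|\beta_n\|>3|t|^{1/2}$, and zero elsewhere. On that set $v_n\geq1$, because $f_n-u_n\geq\log\|\beta_n\|$. Let $[\beta_n']$ be the class defined by $\beta_n'$ as a linear form on $C_2(X)$. Using \eqref{Pmin}, we find
\[
\|[\beta_n']-[\beta]\|_T\leq3|t|^{1/2}\leq\delta,\qquad P_{\beta_n'}(u_n)\leq C\ell_n^2.
\]
Now put $\tilde u_n=u_n-2\log\ell_n$. Then $P_{\beta_n'}(\tilde u_n)\leq C$, and \eqref{level} gives $J_0^{\beta_n'}(\tilde u_n)\leq C\log\ell_n$. Lemma \ref{coercive} yields $\ell_n\leq C\log\ell_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
By Theorems \ref{thm1} and \ref{thm4}, $J_0$ has a unique minimizer $u_0$. We claim that, for some $\delta_1>0$,
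\[
J_0\geq J_0(u_0)+2\delta_1\quad\text{on the sphere }\|u-u_0\|_{H^1}=1.
\]
Otherwise there is a minimizing sequence on this sphere. Since $J_0$ is the Dirichlet term plus a weakly continuous functional, a subsequence converges weakly to $u_0$ and its Dirichlet integrals converge. It then converges strongly, which is impossible.

The integral $\int_Xe^udA$ is bounded on the closed ball. So for small $t<0$ we have $J_t\geq J_0(u_0)+\delta_1$ on the sphere, while $J_t(u_0)<J_0(u_0)$. The minimum of $J_t$ on the ball is therefore attained at an interior point. This is a critical point of level less than $J_0(u_0)$.

Solving $\db$ locally and cutting off, we find a smooth $\beta'\in[\beta]$ which vanishes on a disc. Let $\zeta\geq0$ be a nonzero smooth function supported in that disc. By \eqref{Pmin},
\[
J_t(\lambda\zeta)\leq C\lambda^2-|t|\int_Xe^{\lambda\zeta}dA+4\int_X\|\beta'\|^2dA\to-\infty\quad\text{as }\lambda\to+\infty.
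\]
By Lemma \ref{PS} and the mountain pass theorem \cite{AR}, $J_t$ has a critical point of level at least $J_0(u_0)+\delta_1$. The two critical points are distinct, and both give solutions of \eqref{system}.
\end{proof}

\section{Appendix: an explicit family of solutions}

We verify Remark \ref{correction} without using rank two bundles. Let $D_1+D_2$ be a canonical divisor, with $D_1,D_2$ disjoint and of degree $\g-1$. Give $M=L(-D_2)$ a flat metric. Choose holomorphic sections of $L\otimes M$ and $L\otimes M^{-1}$ with divisors $D_1$ and $D_2$.

In local parallel unitary frames of $M^{\pm1}$, write these sections as $f_1\,dz^{1/2}$ and $f_2\,dz^{1/2}$. For $\lambda>0$ put
\[
N_\lambda=\lambda|f_1|^2+\lambda^{-1}|f_2|^2>0,\qquad a=f_2f_1'-f_1f_2'.
\]
Then $a\,dz^2\in C_2(X)$, and the following are globally defined:
\[
g_\lambda=N_\lambda^2|dz|^2,\qquad\beta_\lambda=\bar aN_\lambda^{-2}\,d\bar z\otimes\partial_z.
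\]
The identity $(\log N_\lambda)_{z\bar z}=|a|^2N_\lambda^{-2}$ is the first equation of \eqref{system} at $t=0$. The second holds because $a$ is holomorphic.

Differentiating, we find
\[
\beta_\lambda=\db\Big(\frac{\lambda\bar f_1}{f_2N_\lambda}\,\partial_z\Big)\ \text{ off }\supp D_2,\qquad
\beta_\lambda-\beta_1=\db\Big(\frac{(\lambda-\lambda^{-1})\bar f_1\bar f_2}{N_\lambda N_1}\,\partial_z\Big).
\]
The vector field in the second formula is smooth on $X$. So all the $\beta_\lambda$ lie in one class $[\beta]$, although the metrics $g_\lambda$ are distinct. This class is nonzero by \eqref{GB}. The first formula shows that $[\beta]\perp D_2$, and by symmetry $[\beta]\perp D_1$.

For $\g=2$, take $D_2=q$ and let $D_1$ be the hyperelliptic conjugate of $q$. This gives infinitely many solutions with $[\beta]_\PP=\tau(q)$ whenever $q$ is not a Weierstrass point.

\end{document}
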